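\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The one-relator criterion for moment-angle complexes]{An elementary proof of the one-relator criterion for moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S12, 55P35; Secondary 20F05, 20F55, 16E30}
\keywords{Moment-angle complex, flag complex, Pontryagin algebra, one-relator presentation, path fibration}

\begin{document}

\begin{abstract}
Grbi\'c, Ilyasova, Panov and Simmons found all flag complexes $K$ for which the group $\pi_1(\mathcal R_K)$, or the integral Pontryagin algebra $H_*(\Omega\mathcal Z_K)$, has exactly one relation. We give a short proof of their theorem from textbook algebraic topology. Its main step is a Mayer--Vietoris argument in the space of paths, which is the same for the group and for the algebra.
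\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a flag simplicial complex with vertices $1,\ldots,m$, and consider the \emph{real moment-angle complex} $\R_K=(D^1,S^0)^K$ and the \emph{moment-angle complex} $\Z_K=(D^2,S^1)^K$. The group $\pi_1(\R_K)$ is the commutator subgroup of the right-angled Coxeter group of~$K$, and it has much in common with the Pontryagin algebra $H_*(\Omega\Z_K)$. For instance, each is free precisely when the graph $K^1$ is chordal~\cite{pa-ve16,gptw16}. All homology groups and algebras below are taken over~$\ZZ$.

We call a group or an associative algebra \emph{one-relator} if it has a presentation with a single relation but is not free. Write $C_p$ for the boundary of a $p$-gon, $\Delta^q$ for the $q$-simplex and $*$ for the join. The following is the main theorem of Grbi\'c, Ilyasova, Panov and Simmons~\cite{gips22}.

\begin{theorem}\label{main}
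For a flag complex $K$, each of the statements ``$\pi_1(\R_K)$ is a one-relator group'' and ``$H_*(\Omega\Z_K)$ is a one-relator algebra'' is equivalent to
\begin{equation}\label{star}
K=C_p\quad\text{or}\quad K=C_p*\Delta^q,\qquad\text{where } p\geqslant4,\ q\geqslant0.\tag{$*$}
\end{equation}
\end{theorem}

We prove it in Theorems~\ref{groups} and~\ref{algebras}, which also contain the homological forms of~\eqref{star} given in~\cite{gips22}.

The original proof treats the two halves by unrelated methods. For groups it uses the asphericity of $\R_K$, Lyndon's Identity Theorem and the fact that $\R_{C_p}$ is a surface. For algebras it uses McGavran's description of $\Z_{C_p}$ as a connected sum~\cite{mcga79}, two calculations with Adams--Hilton models, and a case analysis based on wedge decompositions. Both halves also use the freeness criteria above.

The closest later work is due to Vylegzhanin, who proved in~\cite{vyle22} that
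\begin{equation}\label{tor}
\Tor^A_s(\ZZ,\ZZ)\cong\bigoplus_{J\subseteq[m]}\widetilde H_{s-1}(K_J)
\end{equation}
for $A=H_*(\Omega\Z_K)$, and similarly for other coefficients; here the $K_J$ are the full subcomplexes of~$K$. He noted that this gives the criterion for algebras over a field. The integral case follows from~\cite{vyle25}, and the case of groups from~\cite{vyle24}. On this route the difficulty lies in~\eqref{tor}. Its proof first computes the loop homology of the Davis--Januszkiewicz space, following Panov and Ray~\cite{pa-ra08}, from the formality of that space, the cobar construction and Fr\"oberg's resolution~\cite{frob75}. It then descends to $A$ through an extension of Hopf algebras. Cai~\cite{cai23} generalised the formula over a field, using simplicial groups and the structure theory of graph products.

Our contribution is a direct proof of~\eqref{tor}, valid at once for $A=H_*(\Omega\Z_K)$ and $A=\ZZ[\pi_1(\R_K)]$, which uses none of the results just listed. Consider based paths whose end point has all its coordinates outside a set $J$ on the boundary sphere. Running the coordinates in $J$ backwards, while the others stay fixed, moves the end point into the product of spheres. This homotopy breaks a Mayer--Vietoris sequence into short exact sequences, and these give a free resolution of $\ZZ$ over~$A$. Nothing has to be known about $A$ beforehand, not even that it is torsion-free.

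The other ideas are known, and we include their short proofs. Induction by splitting a flag complex into two full subcomplexes is standard; for loop homology see~\cite{cai23,st-vy26}. The use of chains of faces is modelled on the Davis complex and the calculation of its homology~\cite[Chapters~7 and~8]{davi08}. The combinatorial Lemma~\ref{comb} is essentially in~\cite{gips22}, and the sources of the lemmas on presentations are given where they appear.

\section{Preliminaries}

A simplicial complex $K$ on $[m]=\{1,\ldots,m\}$ is assumed to contain $\emptyset$ and every~$\{i\}$. For $J\subseteq[m]$, the \emph{full subcomplex} $K_J$ consists of the faces contained in~$J$. The complex is \emph{flag} if every set $J\notin K$ contains two non-adjacent vertices. In this case $K^1$ is \emph{chordal} if no full subcomplex of $K$ is a cycle $C_p$ with $p\geqslant4$.

Let $n\in\{1,2\}$, let $D$ be the unit disc in $\mathbb R^n$, viewed as $\mathbb R$ or $\mathbb C$, and let $S$ be its boundary. For $x\in D^m$ put $\supp x=\{i : x_i\notin S\}$. Then
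\[
(D,S)^K=\{x\in D^m : \supp x\in K\},
\]
with base point $(1,\ldots,1)$, is $\R_K$ for $n=1$ and $\Z_K$ for $n=2$. The homology of $\R_K$ and the bigraded homology of $\Z_K$ are given by Hochster's formulae~\cite[\S4.5]{bu-pa15}
\begin{equation}\label{hochster}
H_k(\R_K)\cong\bigoplus_{J\subseteq[m]}\widetilde H_{k-1}(K_J),\qquad
H_{-i,2j}(\Z_K)\cong\bigoplus_{|J|=j}\widetilde H_{j-i-1}(K_J).
\end{equation}
These are not needed for Theorem~\ref{main}, only for the additional homological statements in Theorems~\ref{groups} and~\ref{algebras}.

Put
\[
B(K)=\bigoplus_{J\subseteq[m]}H_1(K_J).
\]

\begin{lemma}\label{comb}
Let $K$ be flag.
\begin{itemize}
\item[(i)] If $K^1$ is chordal, then every component of every $K_J$ is simply connected, and $B(K)=0$.
\item[(ii)] If \eqref{star} holds, then every component of every $K_J\ne C_p$ is contractible, and $B(K)\cong\ZZ$.
\item[(iii)] In all other cases $B(K)$ is not cyclic.
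\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise some $K_J$ contains a closed edge path which is not nullhomotopic in~$K_J$; take a shortest one. Its length is at least $4$, as $K$ is flag. It has no repeated vertex and no chord, since either would split it into two shorter closed paths. So it is a full subcomplex, contrary to chordality.

(ii) If $J$ contains a vertex outside $C_p$, then $K_J$ is a cone. If $J$ is a proper subset of the vertices of $C_p$, then $K_J$ is a disjoint union of paths.

(iii) Suppose that $K_I=C_p$ with $p\geqslant4$ and that $B(K)$ is cyclic. Then $H_1(K_J)=0$ for all $J\ne I$. If some $v\notin I$ were not adjacent to some $w\in I$, an edge of $C_p$ at $w$ would lie in no triangle of $K_{I\cup v}$, and $C_p$ would give a non-zero class in $H_1(K_{I\cup v})$. Hence every vertex outside $I$ is adjacent to all of~$I$. Two non-adjacent vertices outside $I$ would now span a full $4$-cycle with two non-adjacent vertices of $I$, which is also excluded. Since $K$ is flag, \eqref{star} follows.
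\end{proof}

We need Hopf's formula, in a form which covers both groups and algebras. The kernel of an augmentation $\varepsilon\colon T\to\ZZ$ is denoted by~$T_+$.

\begin{lemma}\label{hopf}
Let $T$ be a free associative algebra with any augmentation, or the group ring of a free group with the usual augmentation. Let $R\subseteq T_+$ be a two-sided ideal and $A=T/R$. Then
\[
\Tor_2^A(\ZZ,\ZZ)\cong(R\cap T_+^2)/(T_+R+RT_+).
\]
In particular, this group is zero if $R=0$, and cyclic if the ideal $R$ is generated by one element.
\end{lemma}

\begin{proof}
The left $T$-module $T_+$ is free on the elements $x-\varepsilon(x)$, where $x$ runs over the free generators (for groups see~\cite[\S I.4]{brow82}). So the two middle terms of the exact sequence
\[
0\longrightarrow R/RT_+\longrightarrow T_+/RT_+\longrightarrow A\longrightarrow\ZZ\longrightarrow0
\]
are free left $A$-modules. Applying $\ZZ\otimes_A-$ to the inclusion on the left, we find that $\Tor_2^A(\ZZ,\ZZ)$ is the kernel of $R/(T_+R+RT_+)\to T_+/T_+^2$. If $r$ generates the ideal $R$, its class generates the abelian group $R/(T_+R+RT_+)$.
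\end{proof}

\section{Path Spaces and Free Resolutions}

Let $X=(D,S)^K$. For $J\subseteq[m]$ define
\[
X_J=\{x\in X:\supp x\subseteq J\},
\]
and let $P_J$ be the space of paths in $X$ which start at the base point and end in~$X_J$. The end point map $P_J\to X_J$ is a fibration, and $\Omega X$ acts on $P_J$ on the left by concatenation.

If $I\in K$, then $X_I=D^I\times S^{[m]\setminus I}$ and \emph{the inclusion $X_I\to X$ is nullhomotopic}. Indeed, first move the coordinates in $I$ to $1$ along straight segments, and then do the same to the other coordinates, one at a time. At every moment the support is a subset of $I$ or a single vertex. It follows that $X$ is path-connected. It also follows that $\Z_K$ is simply connected, because its $1$-skeleton lies in the torus~$X_\emptyset$.

Let $h$ stand for $H_0$ if $n=1$ and for $H_*$ if $n=2$, and put
\[
A=h(\Omega X),\qquad M_J=h(P_J).
\]
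Thus $A$ is $\ZZ[\pi_1(\R_K)]$ or $H_*(\Omega\Z_K)$. Each $M_J$ is a left $A$-module, and an inclusion $J\subseteq J'$ induces an $A$-linear map $M_J\to M_{J'}$. Since $P_{[m]}$ is contractible, $M_{[m]}$ is the trivial module~$\ZZ$.

\begin{lemma}\label{free}
If $I\in K$, then $M_I$ is a free $A$-module, and the end point map induces an isomorphism $\ZZ\otimes_AM_I\cong H_*(X_I)$.
\end{lemma}

\begin{proof}
The nullhomotopy provides paths $c_x$ from the base point to $x$, depending continuously on $x\in X_I$. The map
\[
\Omega X\times X_I\longrightarrow P_I,\qquad(\omega,x)\longmapsto\omega\cdot c_x
\]
has homotopy inverse $\gamma\mapsto(\gamma\cdot c_{\gamma(1)}^{-1},\gamma(1))$. It commutes with the projections to $X_I$ and, up to homotopy, with the action of~$\Omega X$. The group $h(X_I)=H_*(X_I)$ is free abelian. So the K\"unneth theorem gives an isomorphism of $A$-modules $M_I\cong A\otimes H_*(X_I)$, under which the end point map induces $\varepsilon\otimes\mathrm{id}$.
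\end{proof}

The next lemma is the key step.

\begin{lemma}\label{mv}
If $a,b\in J$ and $\{a,b\}\notin K$, then the inclusions give an exact sequence
\[
0\longrightarrow M_{J\setminus\{a,b\}}\longrightarrow M_{J\setminus a}\oplus M_{J\setminus b}\longrightarrow M_J\longrightarrow0.
\]
\end{lemma}

\begin{proof}
No support contains both $a$ and $b$, so the open sets $\{x_a\ne0\}$ and $\{x_b\ne0\}$ cover~$X_J$. Pushing coordinates radially towards $S$ deformation retracts these sets and their intersection onto $X_{J\setminus a}$, $X_{J\setminus b}$ and $X_{J\setminus\{a,b\}}$. Lifting to $P_J$, we obtain a Mayer--Vietoris sequence
\[
\cdots\to H_k(P_{J\setminus\{a,b\}})\to H_k(P_{J\setminus a})\oplus H_k(P_{J\setminus b})\to H_k(P_J)\to\cdots.
\]
As $P_\emptyset\subseteq P_{J\setminus a}$, it is enough to show that $H_*(P_\emptyset)\to H_*(P_J)$ is onto.

For $\gamma=(\gamma_1,\ldots,\gamma_m)\in P_J$ and $t\in[0,1]$, define $f_t(\gamma)\in D^m$ by
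\[
f_t(\gamma)_i=\begin{cases}\gamma_i(1-t)&\text{if }i\in J,\\ \gamma_i(1)&\text{if }i\notin J.\end{cases}
\]
The support of this point is $J\cap\supp\gamma(1-t)$, which is a face of~$K_J$. So $f_t\colon P_J\to X_J$ is a homotopy from the end point map to a map with image in~$X_\emptyset$. It lifts to a homotopy from the identity of $P_J$ to a map with image in $P_\emptyset$, and surjectivity follows.
\end{proof}

\begin{proposition}\label{torprop}
If $K$ is flag, then \eqref{tor} holds for $A=\ZZ[\pi_1(\R_K)]$ and for $A=H_*(\Omega\Z_K)$. In particular, $\Tor_1^A(\ZZ,\ZZ)$ is free abelian and $\Tor_2^A(\ZZ,\ZZ)\cong B(K)$.
\end{proposition}

\begin{proof}
For $J\subseteq[m]$, define a complex of $A$-modules $E(J)$ by
\[
E_{-1}(J)=M_J,\qquad E_s(J)=\bigoplus_{I_0\subsetneq\cdots\subsetneq I_s}M_{I_0}\quad(s\geqslant0),
\]
where the sum is over chains of faces of $K_J$, the empty face being allowed. The differential is
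\[
d\bigl(y[I_0,\ldots,I_s]\bigr)=\sum_{k=0}^s(-1)^k\,y[I_0,\ldots,\widehat{I_k},\ldots,I_s],\qquad y\in M_{I_0}.
\]
In the term $k=0$, the element $y$ is replaced by its image in $M_{I_1}$, or in $M_J$ if $s=0$.

We show by induction on $|J|$ that $E(J)$ is exact. Suppose first that $J\in K$. Then there is a contracting homotopy which kills the chains ending in $J$ and appends $J$ to all others, with sign $(-1)^{s+1}$ in degree $s\geqslant-1$. Now suppose that $J\notin K$. As $K$ is flag, $J$ contains non-adjacent vertices $a$ and~$b$. Consider the sequence of complexes
\[
0\longrightarrow E(J\setminus\{a,b\})\longrightarrow E(J\setminus a)\oplus E(J\setminus b)\longrightarrow E(J)\longrightarrow0.
\]
It is exact in degree $-1$ by Lemma~\ref{mv}. It is exact in degrees $s\geqslant0$ because every chain in $K_J$ lies in $K_{J\setminus a}$ or in $K_{J\setminus b}$, and those lying in both are the chains in $K_{J\setminus\{a,b\}}$. The first two complexes are exact by induction, hence so is the third.

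By Lemma~\ref{free}, the modules $E_s([m])$, $s\geqslant0$, therefore form a free resolution of $\ZZ$, and $\Tor^A(\ZZ,\ZZ)$ is the homology of the complex with terms
\begin{equation}\label{reduced}
\ZZ\otimes_AE_s([m])=\bigoplus_{I_0\subsetneq\cdots\subsetneq I_s}H_*(X_{I_0}).
\end{equation}
Its differential is given by the same formula, since the end point maps commute with inclusions.

The group $H_*(X_I)=H_*(D^I\times S^{[m]\setminus I})$ has a basis $\{e_J: J\cap I=\emptyset\}$. Here $e_J$ is the cross product with a fixed generator of $\widetilde H_{n-1}(S)$ in the positions of $J$ and the class of the base point elsewhere. An inclusion $X_I\subseteq X_{I'}$ preserves $e_J$ if $J\cap I'=\emptyset$ and kills it otherwise. Let $N$ be the order complex of the poset of faces of $K$, and let $N_J$ be the subcomplex spanned by the faces which meet~$J$. A chain lies outside $N_J$ exactly when $I_0\cap J=\emptyset$. Collecting the terms with the same $e_J$ thus identifies \eqref{reduced} with the direct sum, over all $J$, of the simplicial chain complexes of the pairs $(N,N_J)$.

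The complex $N$ is a cone with apex~$\emptyset$. The order-preserving map $I\mapsto I\cap J$ retracts $N_J$ onto the barycentric subdivision of $K_J$, and it is homotopic to the identity because $I\cap J\subseteq I$. Hence $H_s(N,N_J)\cong\widetilde H_{s-1}(K_J)$, with the usual convention $\widetilde H_{-1}(K_\emptyset)=\ZZ$.
\end{proof}

\section{One-Relator Groups}

Proposition~\ref{torprop} and Lemma~\ref{hopf} bound the number of relations from below. The upper bound we need is contained in~\cite{vyle24}, where it is obtained by following an approach of Cai. We read it off from the decomposition of $\R_K$ into cones found by Iriye and Kishimoto~\cite[Theorem~3.1]{ir-ki19}, which we derive in the proof.

\begin{lemma}\label{cones}
For each $J$ and each component of $K_J$, choose generators of the fundamental group of that component. Then $\pi_1(\R_K)$ has a presentation with one relation for each chosen generator.
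\end{lemma}

\begin{proof}
Identify $D^1$ with $[0,1]$. Then $\R_K$ is the union of the cubical subcomplexes
\[
Q_J=\bigl\{x\in[0,1]^m : x_i=0\text{ for }i\notin J,\ \{i\in J:x_i<1\}\in K\bigr\}.
\]
Start with the point $Q_\emptyset$ and add the others in order of non-decreasing~$|J|$. In the coordinates $y_i=1-x_i$, $i\in J$, the set $Q_J$ is a cone with apex $y=0$ and base $\{y\in Q_J:\max y_i=1\}$. The map $y\mapsto y/\sum y_i$ identifies the base with~$K_J$. A point of $Q_J$ lies in an earlier $Q_{J'}$ exactly when $x_i=0$ for some $i\in J$, that is, when it lies in the base.

Each step therefore attaches a cone over $K_J$, along its base, to a connected complex. If $K_J$ has $c$ components, this amounts up to homotopy to attaching a cone over each component and joining the apexes by $c-1$ arcs. By van Kampen's theorem, the cones impose one relation for each chosen generator, and the arcs add free generators.
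\end{proof}

\begin{theorem}\label{groups}
For a flag complex $K$, these three conditions are equivalent:
\begin{itemize}
\item[(a)] the group $\pi_1(\R_K)$ is one-relator;
\item[(b)] $H_2(\R_K)\cong\ZZ$;
\item[(c)] $K$ satisfies~\eqref{star}.
\end{itemize}
They imply that $H_k(\R_K)$ vanishes for $k\geqslant3$.
\end{theorem}

\begin{proof}
(c) $\Rightarrow$ (a). Lemmas~\ref{comb}(ii) and~\ref{cones} give a presentation with one relation. Since $B(K)\ne0$, the group is not free, by Proposition~\ref{torprop} and Lemma~\ref{hopf}.

\smallskip

(a) $\Rightarrow$ (c). If $\pi_1(\R_K)$ is obtained from a free group $F$ by imposing a relation $r$, then its group ring is $\ZZ[F]/\langle r-1\rangle$. So $B(K)$ is cyclic, by Proposition~\ref{torprop} and Lemma~\ref{hopf}. The graph $K^1$ is not chordal, as otherwise the group would be free by Lemmas~\ref{comb}(i) and~\ref{cones}. Lemma~\ref{comb}(iii) now gives~\eqref{star}.

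\smallskip

(b) $\Leftrightarrow$ (c). By~\eqref{hochster} we have $H_2(\R_K)\cong B(K)$, so this is Lemma~\ref{comb}. The last assertion follows from~\eqref{hochster} and Lemma~\ref{comb}(ii).
\end{proof}

\section{One-Relator Algebras}

The next theorem holds whether or not presentations are required to be homogeneous. The presentations we construct are homogeneous, while the obstructions apply to all presentations.

\begin{theorem}\label{algebras}
For a flag complex $K$ on $[m]$, these three conditions are equivalent:
\begin{itemize}
\item[(a)] the algebra $H_*(\Omega\Z_K)$ is one-relator;
\item[(b)] for some $p$ with $4\leqslant p\leqslant m$, we have $H_{2-p,2p}(\Z_K)\cong\ZZ$ and $H_{2-j,2j}(\Z_K)=0$ for all $j\ne p$;
\item[(c)] $K$ satisfies~\eqref{star}.
\end{itemize}
They imply that $H_{-i,2j}(\Z_K)$ vanishes for $j-i\geqslant3$.
\end{theorem}

In place of van Kampen's theorem we use the standard induction on degree for connected graded algebras; compare~\cite[\S7]{wall60} and~\cite[Appendix~A]{vyle25}.

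\begin{lemma}\label{graded}
Let $A=\bigoplus_{k\geqslant0}A_k$ be a graded algebra such that $A_0=\ZZ$ and $\Tor_1^A(\ZZ,\ZZ)$ is free abelian. If $\Tor_2^A(\ZZ,\ZZ)=0$, then $A$ is free on homogeneous generators. If $\Tor_2^A(\ZZ,\ZZ)\cong\ZZ$, then $A$ has a homogeneous presentation with one relation.
\end{lemma}

\begin{proof}
Lift a homogeneous basis of $\Tor_1^A(\ZZ,\ZZ)=A_+/A_+^2$ to homogeneous elements of $A$, and let $T$ be the free graded algebra on them. The map $T\to A$ is onto by induction on degree. Its kernel $R$ lies in $T_+^2$, because $T_+/T_+^2\to A_+/A_+^2$ is an isomorphism. By Lemma~\ref{hopf}, the graded group $R/(T_+R+RT_+)$ is $0$ or $\ZZ$, respectively. It is therefore generated by the class of one homogeneous element $r\in R$, where we take $r=0$ in the first case. Thus $R=\ZZ r+T_+R+RT_+$, and induction on degree gives $R=\langle r\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebras}]
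Let $A=H_*(\Omega\Z_K)$. Then $A_0=\ZZ$, as $\Z_K$ is simply connected. By Proposition~\ref{torprop}, $\Tor_1^A(\ZZ,\ZZ)$ is free abelian and $\Tor_2^A(\ZZ,\ZZ)\cong B(K)$.

\smallskip

(c) $\Rightarrow$ (a). Here $B(K)\cong\ZZ$ by Lemma~\ref{comb}(ii). So $A$ has a presentation with one relation by Lemma~\ref{graded}, and it is not free by Lemma~\ref{hopf}.

\smallskip

(a) $\Rightarrow$ (c). Write $A=T/\langle r\rangle$ with $T$ free, and give $T$ the augmentation induced from~$A$. Lemma~\ref{hopf} shows that $B(K)$ is cyclic. Since $A$ is not free, $B(K)\ne0$ by Lemma~\ref{graded}. Lemma~\ref{comb} now gives~\eqref{star}.

\smallskip

(b) $\Leftrightarrow$ (c). By~\eqref{hochster}, $H_{2-j,2j}(\Z_K)$ is the part of $B(K)$ with $|J|=j$. So (b) forces $B(K)\cong\ZZ$, and hence \eqref{star} by Lemma~\ref{comb}. The converse and the last assertion follow from~\eqref{hochster} and Lemma~\ref{comb}(ii).
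\end{proof}

\begin{example}
Let $K$ be the disjoint union of $C_4$ and a point. It contains only one cycle, but two of its full subcomplexes, $C_4$ and $K$ itself, have non-zero first homology. Hence $B(K)\cong\ZZ^2$, and neither $\pi_1(\R_K)$ nor $H_*(\Omega\Z_K)$ has a presentation with one relation. For the algebra, this is one of the cases settled in~\cite{gips22} by splitting off a half-smash product and calculating its Adams--Hilton model.
\end{example}

\begin{thebibliography}{00}

\bibitem{brow82}
Brown, K.\,S. \emph{Cohomology of Groups.} Graduate Texts in Mathematics, vol.~87, Springer, New York, 1982.

\bibitem{bu-pa15}
Buchstaber, V.\,M.; Panov, T.\,E. \emph{Toric Topology.} Math. Surveys Monogr., vol.~204, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{cai23}
Cai, L. \emph{On the graph products of simplicial groups and connected Hopf algebras.} arXiv:2306.16625.

\bibitem{davi08}
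Davis, M.\,W. \emph{The Geometry and Topology of Coxeter Groups.} Princeton University Press, Princeton, NJ, 2008.

\bibitem{frob75}
Fr\"oberg, R. \emph{Determination of a class of Poincar\'e series.} Math. Scand.~37 (1975), 29--39.

\bibitem{gips22}
Grbi\'c, J.; Ilyasova, M.; Panov, T.; Simmons, G. \emph{One-relator groups and algebras related to polyhedral products.} Proc. Roy. Soc. Edinburgh Sect.~A 152 (2022), 128--147; arXiv:2002.11476.

\bibitem{gptw16}
Grbi\'c, J.; Panov, T.; Theriault, S.; Wu, J. \emph{The homotopy types of moment-angle complexes for flag complexes.} Trans. Amer. Math. Soc.~368 (2016), 6663--6682.

\bibitem{ir-ki19}
Iriye, K.; Kishimoto, D. \emph{Fat-wedge filtration and decomposition of polyhedral products.} Kyoto J. Math.~59 (2019), 1--51; arXiv:1412.4866.

\bibitem{mcga79}
McGavran, D. \emph{Adjacent connected sums and torus actions.} Trans. Amer. Math. Soc.~251 (1979), 235--254.

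\bibitem{pa-ra08}
Panov, T.\,E.; Ray, N. \emph{Categorical aspects of toric topology.} In: Toric Topology, Contemp. Math.~460, Amer. Math. Soc., Providence, RI, 2008, 293--322.

\bibitem{pa-ve16}
Panov, T.\,E.; Veryovkin, Ya.\,A. \emph{Polyhedral products and commutator subgroups of right-angled Artin and Coxeter groups.} Sb. Math.~207 (2016), 1582--1600.

\bibitem{st-vy26}
Stanton, L.; Vylegzhanin, F. \emph{A colimit decomposition for the loop homology of polyhedral products.} arXiv:2604.25344.

\bibitem{vyle22}
Vylegzhanin, F. \emph{Pontryagin algebras and the LS-category of moment-angle complexes in the flag case.} Proc. Steklov Inst. Math.~317 (2022), 55--77; arXiv:2203.08791.

\bibitem{vyle24}
Vylegzhanin, F. \emph{Cartesian subgroups in graph products of groups.} arXiv:2412.19764.

\bibitem{vyle25}
Vylegzhanin, F. \emph{Loop homology of moment-angle complexes in the flag case.} Algebr. Geom. Topol.~25 (2025), 5619--5663.

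\bibitem{wall60}
Wall, C.\,T.\,C. \emph{Generators and relations for the Steenrod algebra.} Ann. of Math.~(2) 72 (1960), 429--444.

\end{thebibliography}
\end{document}
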